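# UNIVERSALITY OF NASH EQUILIBRIA IN GAMES OF OPTIMAL SIZE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every nonempty compact real algebraic variety is biregularly isomorphic to the set of *all* Nash equilibria of a three-person game whose equilibria are all totally mixed. Any other variety requires just one additional equilibrium. For each fixed number of players we determine, up to constant factors, which formats accommodate all varieties given by $m$ equations of degree at most $d\ge2$ in each of $n\ge2$ unknowns. For three players the optimal number of strategies has order $(\min(m,n)(d+1)^n)^{1/3}$, where Datta's construction uses about $m(d+1)^n$. With two strategies per player and $n\ge3$ fixed, $n\log_2d+O(\log\log d)$ players are necessary and sufficient, even if only the homotopy type is prescribed.

## 1. Introduction

Datta (2003) proved that every real algebraic variety is stably isomorphic, as a semialgebraic set, to the set of totally mixed Nash equilibria of a 3-person game. She proved the same for *binary* games, in which each player has two pure strategies. Her theorem does not control the equilibria that are not totally mixed, and it leaves open how large the game must be. We address both points.

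Write $E(\Gamma)$ for the set of totally mixed Nash equilibria of a game $\Gamma$. Here an *isomorphism* is a bijection which, like its inverse, is given by rational functions whose denominators do not vanish on the sets concerned. We say that $\Gamma$ *realizes* a real algebraic variety $V$ if

- $E(\Gamma)$ is isomorphic to $V$, and
- $\Gamma$ has no other equilibrium when $V$ is nonempty and compact, and exactly one other equilibrium otherwise.

The set of all equilibria of a game is nonempty and compact, so the extra equilibrium cannot be avoided.

**Theorem 1.** *Every real algebraic variety is realized by a 3-person game, and also by a binary game.*

By the theorem of Nash (1952) and Tognoli (1973), every nonempty closed smooth manifold is therefore diffeomorphic to the entire equilibrium set of a 3-person game whose equilibria are all totally mixed. For such games, Chin, Parthasarathy, and Raghavan (1974) showed that the equilibrium need not be unique. Bubelis (1979) found a game with only totally mixed equilibria whose equilibrium set is a one-dimensional manifold.

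Theorem 1 is a consequence of a quantitative result. For positive integers $n,m,d$, let $\mathcal V(n,m,d)$ be the class of varieties in $\mathbb R^n$ defined by at most $m$ equations of degree at most $d$ in each unknown. Put
$$T=\min(m,n)\,(d+1)^n .$$
A *format* is a sequence of positive integers $k_1\ge\dots\ge k_N$ with $N\ge3$. An $N$-person game *fits* the format if player $i$ has at most $k_i$ pure strategies.

**Theorem 2.** *Let $V\in\mathcal V(n,m,d)$.*

(a) *There is a constant $C$, depending only on $N$, such that if*
$$k_3\ge Cn\qquad\text{and}\qquad k_2^2\,k_3\cdots k_N\ge CT,$$
*then $V$ is realized by a game that fits the format $(k_1,\dots,k_N)$.*

(b) *If $n\ge2$, then $V$ is realized by a binary game with at most $n\log_2(nd+1)+5n+7$ players. If $V$ is nonempty and compact, $nd+1$ may be replaced by $d+1$.*

Datta's games have $n+1$, $D-m+1$ and $D+1$ strategies in case (a), where $D=m((d+1)^n-1)$, and $nd+m$ players in case (b). Both conditions in (a) are necessary, even if the equilibria outside $E(\Gamma)$ are ignored.

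**Theorem 3.** *Let $n,d\ge2$. Suppose that every $V\in\mathcal V(n,m,d)$ is isomorphic to $E(\Gamma)$ for some $\Gamma$ that fits the format $(k_1,\dots,k_N)$. Then*
$$k_3\ge \frac{n}{3N}\qquad\text{and}\qquad k_2^2\,k_3\cdots k_N\ge \frac{T}{16N^2}.$$

In particular, the least $k$ for which the $N$-player format $(k,\dots,k)$ suffices has order $T^{1/N}$, uniformly in $n$, $m$ and $d$. Weakening the notion of isomorphism gains little.

**Theorem 4.** *Fix $n$, let $d\ge2$, and let $P=Nk_1\cdots k_N$ be the number of payoffs in a given format.*

(a) *If $n\ge2$ and every $V\in\mathcal V(n,1,d)$ is $C^1$-diffeomorphic to $E(\Gamma)$ for some $\Gamma$ that fits the format, then $P\ge\lfloor d/8\rfloor^n$.*

(b) *If $n\ge3$ and every $V\in\mathcal V(n,1,d)$ is homotopy equivalent to $E(\Gamma)$ for some such $\Gamma$, then*
$$P\,(k_1+\dots+k_N)\log N\ \ge\ c_n\,\frac{d^n}{(\log d)^{2n}},$$
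*where $c_n>0$ depends only on $n$.*

Datta's stable isomorphism is the equivalence generated by semialgebraic homeomorphisms and projections $V\times\mathbb R^k\to V$. It preserves homotopy type. So for fixed $n\ge3$ the least possible number of binary players is $n\log_2d+O(\log\log d)$ in her sense as well as in ours.

Datta already observed that no stabilization is needed when $m\le n$. What is new in Theorem 1 is the control of all equilibria, together with a biregular map for every variety. Other later work treats more general sets with weaker notions of representation. Balkenborg and Vermeulen (2014, 2019) obtain nonempty compact semialgebraic sets up to homeomorphism, first as equilibrium components (when connected) and then as whole equilibrium sets. Levy (2016) and Vigeral and Viossat (2016) obtain them as projections of equilibrium sets. Vigeral (preprint) obtains them as sets of equilibrium payoffs with three or more players. The binary games of Vigeral and Viossat have about $2n\log_2d$ players, and their lower bound has order $n\log d/\log(n\log d)$. We know of no earlier sharp bound for a fixed number of players.

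From Vigeral and Viossat we borrow repeated squaring, the use of pairs of players to enforce identities, and the device of pushing players toward a chosen point of the target set. The evaluation scheme behind Theorem 2(a) is a many-factor version of the baby-step giant-step method of Paterson and Stockmeyer (1973).

## 2. Preliminaries

A mixed strategy $\sigma_i$ of player $i$ is a point of a simplex, on which we may use any affine coordinates. A polynomial is *multiaffine* if it is affine in the variables of each player separately. Every multiaffine function is an expected payoff function, since it is determined by its values at the pure profiles (compare Datta 2003, Lemma 4).

A totally mixed profile is an equilibrium exactly when all players are indifferent among their pure strategies. For a player $i$ with $k$ strategies, this gives $k-1$ multiaffine equations that do not involve $\sigma_i$. We call them the *equations of player $i$*.

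We build games from *programs*. A program consists of the following data.

- Finitely many *inputs* $v_a$ and *registers* $y_1,y_2,\dots$. Each of these variables is owned by one player.
- A division of the registers into pairs $\{y_j,y_{j'}\}$ whose two members have different owners. The owner of $y_{j'}$ is the *checker* of $y_j$, and conversely.
- For each register $y_j$, a multiaffine *rule* $g_j(v,y_1,\dots,y_{j-1})$ that involves no variable of its checker.
- For each input $v_a$, a multiaffine *output* $\xi_a(v,y)$ that involves no variable of the owner of $v_a$.

Solving the equations $y_j=g_j$ in order gives polynomials $Y_j(v)$, the *values* of the registers.

A $C^1$-diffeomorphism between subsets of Euclidean spaces is a bijection which, like its inverse, extends locally to a $C^1$ map. For standard facts on semialgebraic sets we refer to Basu, Pollack, and Roy (2006). In particular, we use the following consequence of quantifier elimination. If a set is first-order definable with parameters from a subfield $K\subset\mathbb R$, then the coordinates of each of its points have transcendence degree over $K$ at most the dimension of the set.

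## 3. Proofs

We first turn programs into games with no unwanted equilibria.

**Lemma 5.** *Consider a program in which at most one player owns both inputs and registers, and some player owns no input. For each player $i$ who owns inputs, let $\Delta_i$ be a full-dimensional simplex in the space of those inputs, and let $\Delta=\prod\Delta_i$. Let $Q\ge0$ be a polynomial with zero set $Z\subset\Delta$, let $z\in Z$, and suppose that*
$$\xi_a(v,Y(v))=Q(v)\,(z_a-v_a)\quad\text{for all }a. \tag{1}$$
*Then there is a game whose set of all Nash equilibria is the image of $Z$ under a polynomial map with an affine left inverse. The equilibrium corresponding to $v$ is totally mixed if and only if $v$ is interior to $\Delta$. A player with $s$ variables has at most $s+2$ pure strategies, and exactly $s+1$ if nobody owns both inputs and registers.*

*Proof.* If some player owns both inputs and registers, call her *special*. In that case add a pair of registers $t,t'$ with rule $0$. Give $t$ to the special player and $t'$ to a player without inputs. Neither occurs in any rule or output.

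A player who owns only inputs has strategy simplex $\Delta_i$. For a player without inputs, take a simplex in the space of his registers with $0$ in its interior. For the special player, let $\lambda_0,\lambda_1,\dots$ be the barycentric coordinates of $\Delta_i$. Let $\tau_0,\tau_1,\dots$ be those of a simplex with $0$ in its interior, in the space of her registers other than $t$. Her probabilities are
$$\tfrac12\lambda_0+t,\ \tfrac12\lambda_1,\ \tfrac12\lambda_2,\ \dots;\qquad \tfrac12\tau_0-t,\ \tfrac12\tau_1,\ \tfrac12\tau_2,\ \dots \tag{2}$$
In every case the variables of a player are affine coordinates on that player's strategy simplex. Choose $\rho>0$ so that register vectors with all entries in $[-\rho,\rho]$ are interior to the register simplices just chosen.

For positive numbers $\varepsilon_j$ and $\delta$, put
$$\tilde g_j=\varepsilon_j\,g_j(v,y_1/\varepsilon_1,\dots,y_{j-1}/\varepsilon_{j-1}),\qquad \tilde\xi_a=\delta\,\xi_a(v,y_1/\varepsilon_1,y_2/\varepsilon_2,\dots).$$
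Choose signs $\theta_j=\pm1$ with $\theta_{j'}=-\theta_j$, and give player $i$ the multiaffine payoff
$$u_i=\sum_{y_j\text{ owned by }i}\theta_j\,y_j\,(y_{j'}-\tilde g_{j'})+\sum_{v_a\text{ owned by }i}v_a\,\tilde\xi_a . \tag{3}$$
The coefficients of the variables of player $i$ in (3) depend only on the other players.

Consider first the game in which all $\tilde g_j$ and $\tilde\xi_a$ are replaced by $0$. Its payoffs sum to zero. Each player can secure $0$ with a totally mixed strategy in which all his registers vanish. At an equilibrium all payoffs are therefore $0$, and these totally mixed strategies are best replies. Hence every player is indifferent, which means that all registers vanish.

The equilibrium correspondence has a closed graph. So there is $\eta\in(0,\rho)$ with the following property: if all $\tilde g_j$ and $\tilde\xi_a$ are bounded by $\eta$ on the strategy space, then in every equilibrium of (3) all registers lie in $[-\rho,\rho]$. We obtain these bounds by choosing $\varepsilon_1,\varepsilon_2,\dots$ successively small, and then $\delta$ small.

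Now take an equilibrium of (3). If there is a special player, the owner of $t'$ is totally mixed, so $t=0$. Thus $v\in\Delta$, and every register other than $t$ can be moved in both directions by its owner. Its coefficient in (3) must vanish. This gives $y_j=\tilde g_j$ for all the original registers, and hence $y_j=\varepsilon_jY_j(v)$.

By (1), a player who replaces her inputs by the corresponding coordinates of $z$ gains
$$\delta\,Q(v)\sum_{v_a\text{ owned by her}}(z_a-v_a)^2 .$$
Nobody can gain, so $Q(v)=0$ or $v=z$. In either case $v\in Z$. The payoff of the special player, as a function of her own strategy, now reduces to $\pm tt'$. She can give $t$ either sign, so $t'=0$.

Conversely, let $v\in Z$, $y_j=\varepsilon_jY_j(v)$ and $t=t'=0$. By induction on $j$ we have $|y_j|\le\eta$, so this is a strategy profile. All coefficients in (3) vanish there, so it is an equilibrium. It is totally mixed exactly when $v$ is interior to $\Delta$. $\square$

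Next we prepare the equations. Let $V\in\mathcal V(n,m,d)$ be defined by $F=(F_1,\dots,F_m)$. By Kronecker's classical argument we may assume
$$m\le n+1 .$$
Indeed, for $x\notin V$ the condition $AF(x)=0$ has codimension $n+1$ in the space of $(n+1)\times m$ matrices $A$. Since $x$ has only $n$ coordinates, the equations $AF=0$ define $V$ for generic $A$. This reduction does not change $T$, and after it $m(d+1)^n\le2T$.

We distinguish two cases.

*Case I: $V$ is nonempty and compact.* The inputs are $v_1,\dots,v_n$, and $v_0$ denotes the constant $1$. Put $G_0=0$ and $G_j=F_j$. Take any $z\in V$, and take $\Delta$ with $V$ in its interior.

*Case II: $V$ is empty or noncompact.* The inputs are $v_0,\dots,v_n$. For an integer $D\ge nd$, put
$$G_0=v_0^2+\dots+v_n^2-v_0,\qquad G_j=v_0^D\,F_j(v_1/v_0,\dots,v_n/v_0).$$
The map $x\mapsto(1,x)/(1+|x|^2)$ is an isomorphism from $\mathbb R^n$ onto the sphere $\{G_0=0\}$ minus the origin. So the common zeros of $G_0,\dots,G_m$ are an isomorphic copy of $V$ together with the origin. Take $z=0$, and take $\Delta\subset\{v_0\ge0\}$ with the rest of the sphere in its interior.

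In both cases $\Delta$ may be chosen to be a simplex or a box. Put $Q=\sum_{j=0}^mG_j^2$. By Lemma 5, it remains to find small programs satisfying (1).

*Proof of Theorem 2(a).* Player 3 owns all inputs, and $\Delta$ is a simplex. We say that player $i$ *stores* $g$, checked by player $l$, when we create a register of player $i$ with rule $g$, paired with a register of player $l$ with rule $0$. Such a *step* costs each of these two players one variable.

Any player other than 1 can store a multiaffine function of the variables of players $2,\dots,N$, checked by player 1. Player 1 can store a multiaffine function of the variables of players 1 and 3, checked by player 2. These are the checkers unless we say otherwise. Implied constants depend only on $N$.

*Splitting the exponents.* For a small constant $\gamma>0$, put
$$K_1=\max(1,\gamma k_2/m),\qquad K_i=\max(1,\gamma k_i)\quad(i\ge2).$$
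If $C\ge2\gamma^{-N}$, then $\prod K_i\ge(d+1)^n$. We claim that there are positive integers $b_{ia}$ with
$$\prod_{i=1}^N b_{ia}\ge d+1\quad(1\le a\le n),\qquad \prod_{a=1}^n b_{ia}\le4K_i\quad(1\le i\le N). \tag{4}$$
Starting at $0$, lay out consecutive intervals $I_1,\dots,I_n$ of length $\log(d+1)$. Again starting at $0$, lay out consecutive intervals $J_1,\dots,J_N$ of lengths $\log K_i$. Put $b_{ia}=\lceil\exp|I_a\cap J_i|\rceil$. The $J_i$ cover the $I_a$, which gives the first inequality. For fixed $i$, rounding affects at most two values of $a$, each by a factor at most $2$, which gives the second.

Put $s_{ia}=b_{1a}\cdots b_{i-1,a}$ and
$$U_{ia}=v_a^{s_{ia}},\qquad W_{ia}=v_0^{s_{ia}}.$$
Let $q_{ia}$ be the least power of $2$ with $q_{ia}^2\ge b_{ia}$. Then $q_{ia}\le b_{ia}$ and $q_{ia}^2<4b_{ia}$. The *$i$th list* consists of the at most $4K_i$ monomials
$$M_{i,e}=\prod_{a=1}^n U_{ia}^{\,e_a}\,W_{ia}^{\,q_{ia}^2-1-e_a},\qquad 0\le e_a<b_{ia}.$$
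Take $D=\sum_{i,a}s_{ia}(q_{ia}^2-1)$, which is at least $nd$ by (4). Every $\alpha_a\in\{0,\dots,d\}$ has a mixed-radix expansion $\sum_is_{ia}e_{ia}$ with $0\le e_{ia}<b_{ia}$. Hence every monomial $v_0^D\prod_a(v_a/v_0)^{\alpha_a}$ of $G_1,\dots,G_m$ is a product of one member from each list.

*Computing the lists.* First we provide player 3 with $U_{ia}$, $W_{ia}$ and their $q_{ia}$th powers, by induction on $i$. She starts with $U_{1a}=v_a$. Once she holds $U_{ia}$, player 2 stores its first $b_{ia}$ powers by repeated multiplication. She then copies $U_{ia}^{q_{ia}}$ and $U_{ia}^{b_{ia}}=U_{i+1,a}$. The same works for $W_{ia}$. Since $\sum_ab_{ia}\le n+\prod_ab_{ia}$, this takes $O(n+\sum K_i)$ steps, of which $O(n)$ cost player 3 a variable.

Fix $i$ and $a$, drop these subscripts, and write $q=2^\kappa$. Suppose player 1 or 2 holds a value $R$. We claim that he can store all the products
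$$R\,U^eW^{q^2-1-e},\qquad 0\le e<q^2,$$
in fewer than $16b$ steps. Each arises from $R$ by multiplying, for each binary digit position $j=0,\dots,2\kappa-1$, by either $U^{2^j}$ or $W^{2^j}$. Player 3 holds $U,W,U^q,W^q$. So for $j<\kappa$, the multiplication for position $j$ or $\kappa+j$ takes $2^j$ steps. Treat these two positions together, for $j=\kappa-1,\dots,0$ in that order, keeping all partial products. Round $j$ produces $q^2/4^j$ partial products at a cost of at most $2\cdot2^j$ steps each. The total is at most $4q^2<16b$, as claimed.

Apply the claim in turn to each $a$ with $b_{ia}\ge2$, starting from $R=1$ and continuing only with the products that have $e_a<b_{ia}$. The number of products at least doubles each time, so the $i$th list costs $O(K_i)$ steps. Player 1 computes the first list, and player 2 computes the others. Each player $i\ge3$ then copies the $i$th list. If $K_i=1$, that list consists of the constant $1$ and is not stored.

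*Computing the outputs.* For $j\ge1$ we can now write
$$G_j=\sum_eM_{1,e}\,R_{j,e},$$
where $R_{j,e}$ is multiaffine in the lists held by players $2,\dots,N$. Player 2 stores all the $R_{j,e}$, in at most $4mK_1$ steps. Each $G_j$ is then a multiaffine function of the variables of players 1 and 2, and player 2 stores it, *checked by player 3*.

Player 2 also copies the inputs and stores $G_0$. Player 3 copies $G_0,\dots,G_m$. Finally, player 2 stores $Q$, and then $Q\cdot(z_a-v_a)$ for every input $v_a$. These last registers are the outputs, and they satisfy (1).

*Counting.* The number of steps is
$$O\Big(n+mK_1+\sum_{i\ge2}K_i\Big)=O(n+\gamma k_2),$$
and this bounds the number of variables of players 1 and 2. Player 3 has $O(n+\gamma k_3)$ variables. A player $i\ge4$ has no variables, and so one pure strategy, if $\gamma k_i\le1$. Otherwise he has at most $4\gamma k_i$ variables. Give the register $t'$ of Lemma 5 to player 1. Since $n\le k_3/C$, the game fits the format once $\gamma$ is small enough and then $C$ is large enough. $\square$

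*Proof of Theorem 2(b).* Every variable has its own player, and $\Delta$ is a box. In Case I put $d'=d$. In Case II put $d'=D=nd$, and reduce $G_1,\dots,G_m$ modulo $G_0$ by repeatedly replacing $v_0^2$ with $v_0-v_1^2-\dots-v_n^2$. This preserves the common zero set and does not raise total degrees. Afterwards $G_1,\dots,G_m$ are affine in $v_0$. We form $Q$ from the reduced polynomials.

Let $\kappa$ be the least even integer with $2^\kappa\ge d'+1$. For $1\le a\le n$ and $0\le j<\kappa$, introduce a register $y_{a,j}$ with rule
$$v_a\,y_{a,0}\cdots y_{a,j-1}.$$
Its value is $v_a^{2^j}$. Pair $y_{a,2l}$ with $y_{a+1,2l+1}$, reading the first index cyclically in $\{1,\dots,n\}$. Since $n\ge2$, no rule involves its checker's variable. In Case II, add a pair of registers, both with rule $v_0$, and call one of them $y_{0,0}$.

By binary expansion of the exponents, each $G_j$ is the value of a multiaffine function of these variables. Introduce a pair of registers $w_j,w_j'$, both with that function as their rule. The outputs
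$$\xi_a=\Big(\sum_{j=0}^mw_jw_j'\Big)(z_a-y_{a,0})$$
satisfy (1). The number of players is at most
$$(n+1)+n\kappa+2+2(m+1)\le n\log_2(d'+1)+5n+7. \qquad\square$$

Every variety lies, up to isomorphism, in some $\mathcal V(n,m,d)$ with $n\ge2$, so Theorem 1 follows. We turn to the lower bounds.

**Lemma 6.** *Suppose $\Gamma$ fits the format $(k_1,\dots,k_N)$ and $E(\Gamma)$ is isomorphic to the union of the coordinate axes of $\mathbb R^n$. Then $n\le3r+2$, where $r=\sum_{i\ge3}(k_i-1)$.*

*Proof.* Let $\sigma$ correspond to the origin. The images of the axes have linearly independent tangent vectors at $\sigma$, because the inverse isomorphism is smooth near $\sigma$. The span of these vectors is annihilated by the derivatives of all the players' equations. Within this span, the vectors of the form $(\tau_1,\tau_2,0,\dots,0)$ form a subspace of dimension at least $n-r$. Its projection to one of the first two components, say the first, has dimension at least $(n-r)/2$.

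Let $\tau_1$ lie in this projection, and replace $\sigma_1$ by $\sigma_1+\tau_1$. The equations of player 1 are unaffected. Those of player 2 still hold, since they are affine in $\sigma_1$ and do not involve $\sigma_2$. The remaining equations impose at most $r$ linear conditions on $\tau_1$. Small solutions give points of $E(\Gamma)$, which has dimension $1$. Hence $(n-r)/2-r\le1$. $\square$

**Lemma 7.** *Let $d\ge2$, $1\le m\le n-1$ and $(n,d)\ne(2,2)$. There is a nonempty $V\in\mathcal V(n,m,d)$ of dimension $n-m$ such that every game with $E(\Gamma)$ isomorphic to $V$ has at least $m(d+1)^n-m^2-3n$ payoffs.*

*Proof.* A real tuple $F=(F_1,\dots,F_m)$ of polynomials of degree at most $d$ in each unknown defines a variety $V_F\subset\mathbb R^n$. Viewed as forms of multidegree $(d,\dots,d)$, the $F_j$ also define a subscheme $X_F$ of $\Pi=(\mathbb P^1_{\mathbb C})^n$. Let $\mathcal U\subset\mathbb R^{m(d+1)^n}$ be the set of $F$ for which $X_F$ is smooth of dimension $n-m$ and $V_F\ne\emptyset$. This set is open and is semialgebraic over $\mathbb Q$. By Bertini's theorem it contains the generic tuples near $(x_1,\dots,x_m)$.

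Let $X=X_F$ with $F\in\mathcal U$. The $j$th term of the Koszul resolution of $\mathcal O_X$ is a sum of copies of $\mathcal O(-jd,\dots,-jd)$, for $0\le j\le m$. For $j\ge1$ this bundle has cohomology only in degree $n$, by the Künneth formula. Since $m<n$, we obtain:

(i) $h^0(\mathcal O_X)=1$, so $X$ is irreducible, and $h^1(\mathcal O_X)=0$ if $\dim X\ge2$;

(ii) the forms of multidegree $(d,\dots,d)$ that vanish on $X$ are spanned by $F_1,\dots,F_m$.

The tangent bundle $T_\Pi$ is the sum of the $n$ bundles $\mathcal O(0,\dots,2,\dots,0)$. After twisting by one of these, the terms with $j\ge1$ still have no cohomology below degree $n$, unless $j=1$ and $d=2$. In that case the cohomology lies in degree $n-1\ge2$. So the $j$th term never has cohomology in degree $j\ge1$, and

(iii) $h^0(X,T_\Pi|_X)\le3n$.

Choose $F\in\mathcal U$ with algebraically independent coefficients, and let $V=V_F$. Suppose $E(\Gamma)$ is isomorphic to $V$, and let $K$ be the field generated by the $P$ payoffs of $\Gamma$. Let $e$ bound the degrees of the numerators and denominators in the isomorphism and its inverse. Let $\mathcal C$ be the set of $F'\in\mathcal U$ for which $V_{F'}$ is isomorphic to $E(\Gamma)$ with the same degree bound. This set is definable over $K$ and contains $F$. Therefore
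$$\dim\mathcal C\ge m(d+1)^n-P. \tag{5}$$

For $F'\in\mathcal C$, the set $V_{F'}$ is Zariski dense in $X_{F'}$, because it contains a smooth real point of this irreducible variety. Thus $X_{F'}$ is birational to $X_F$.

We claim that these $X_{F'}$ fall into countably many isomorphism classes. For curves there is only one class. In higher dimension, the canonical bundles $\mathcal O(md-2,\dots,md-2)$ are nef. A birational map between smooth projective varieties with nef canonical bundles is an isomorphism in codimension one (Kollár and Mori 1998, Section 3.8). Hence $X_{F'}$ is the image of $X_F$ under a complete linear system, namely that of the transform of a very ample divisor. By (i), the Picard group of $X_F$ is countable, and the claim follows.

Fix a representative $X$ of one class. The scheme of morphisms $f\colon X\to\Pi$ is a countable union of schemes of finite type, and its tangent space at $f$ is $H^0(X,f^*T_\Pi)$ (Kollár 1996, Sections I.1 and I.2). By (iii), the embeddings whose image is some $X_{F'}$ lie in countably many varieties of dimension at most $3n$. By (ii), each such embedding determines $F'$ up to $GL_m$. So $\mathcal C$ is covered by countably many varieties of dimension at most $3n+m^2$. Hence $\dim\mathcal C\le3n+m^2$, and (5) completes the proof. $\square$

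*Proof of Theorem 3.* The union of the coordinate axes is defined by $\sum_{a<b}x_a^2x_b^2=0$, so it lies in $\mathcal V(n,m,d)$. Lemma 6 gives $n\le3Nk_3$.

The second inequality is trivial if $(n,d)=(2,2)$, since then $T\le18$. Otherwise apply Lemma 7 with $m'=\min(m,n-1)$ in place of $m$. We have
$$m'^2+3n\le m'(4n-1)\le\tfrac12m'(d+1)^n,$$
so a game $\Gamma$ for the resulting variety has at least $T/4$ payoffs.

Take such a $\Gamma$ that fits the format, and let $k_1'$ be the actual number of strategies of player 1. If only $\sigma_1$ varies, the equations of the other players impose at most $(N-1)k_2$ affine conditions on it. (This observation is familiar from Chin, Parthasarathy, and Raghavan (1974) and Kreps (1981).) Since $E(\Gamma)$ is nonempty and has dimension less than $n$,
$$k_1'\le n+(N-1)k_2\le4Nk_2 .$$
Therefore $T/4\le Nk_1'k_2\cdots k_N\le4N^2k_2^2k_3\cdots k_N$. $\square$

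For Theorem 4 we place a local feature at each point of the grid $\{1,\dots,L\}^n$. Put
$$h_a=\prod_{j=1}^L(x_a-j).$$
For a grid point $p$, let $\Lambda_p$ be the Lagrange polynomial that equals $1$ at $p$ and $0$ at the other grid points. It has degree $L-1$ in each unknown. The functions $h_1,\dots,h_n$ are local coordinates at every grid point.

*Proof of Theorem 4(a).* Let $L=\lfloor d/8\rfloor$, which we may assume positive. Choose algebraically independent real numbers $c_p$, and put $\Lambda=\sum c_p\Lambda_p$. Define a curve $V$ by
$$h_1h_2(h_1-h_2)(h_1-\Lambda h_2)=0,\qquad h_3=\dots=h_n=0 .$$
Summing squares shows that $V\in\mathcal V(n,1,d)$. At $p$ the curve has four smooth branches, whose tangent lines are coplanar and, suitably ordered, have cross-ratio $c_p$.

A $C^1$-diffeomorphism onto $E(\Gamma)$ preserves these cross-ratios. The semialgebraic curve $E(\Gamma)$ has finitely many branch points, each with finitely many tangent lines. So the cross-ratios lie in a finite set definable over the field generated by the payoffs, and they are algebraic over that field. Hence $P\ge L^n$. $\square$

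Part (b) compares two counts. A general singly exponential bound on the number of homotopy types in a semialgebraic family is due to Basu and Vorobjov (2007). We need a sharper exponent in our situation.

**Lemma 8.** *Let $\ell=k_1+\dots+k_N$. The sets $E(\Gamma)$, for games that fit the format, have at most $\exp(O(P\ell\log N))$ homotopy types. The implied constant is absolute.*

*Proof.* There are at most $P$ choices for the numbers of strategies, so it suffices to treat games with exactly $k_i$ strategies. For a payoff vector $u\in\mathbb R^P$, define $Z_u\subset\mathbb R^{2\ell}$ by the players' equations, the equations saying that each player's probabilities sum to $1$, and an equation $\sigma_s\rho_s^2=1$ with a new unknown $\rho_s$ for each probability $\sigma_s$. This set is a disjoint union of $2^\ell$ copies of $E(\Gamma)$, so its homotopy type determines that of $E(\Gamma)$.

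Let $Q_u(w)$ be the sum of the squares of these equations. It has degree at most $2N$ in $w\in\mathbb R^{2\ell}$ and at most $2$ in $u$. Put
$$S(w)=\sum_i w_i^{2N+2},\qquad H=Q_u+\varepsilon(S-R).$$
For large $R$, the set $Z_u\cap\{S\le R\}$ is homotopy equivalent to $Z_u$, by semialgebraic triviality. As $\varepsilon\downarrow0$, the compact sets $\{H\le0\}$ decrease to $Z_u\cap\{S\le R\}$. The members of a decreasing semialgebraic family of compact sets are eventually homotopy equivalent to their intersection (Basu, Pollack, and Roy 2006, Lemma 16.17). Thus $\{H\le0\}\simeq Z_u$ when $R$ is large and then $\varepsilon$ is small.

Let $\Theta(u,\varepsilon,R)$ be $\varepsilon$ times the discriminant of the homogenization of $H$. The discriminant of forms of degree $2N+2$ in $2\ell+1$ variables has degree $(2\ell+1)(2N+1)^{2\ell}$. So $\log\deg\Theta=O(\ell\log N)$.

For fixed $u$ and $\varepsilon\ne0$, the complex projective hypersurface $H=0$ is smooth at infinity, because its leading form is $\varepsilon S$. It is smooth elsewhere for all but finitely many $R$. Thus $\Theta(u,\cdot,\cdot)$ is a nonzero polynomial for every $u$, and we can make the choice of $R$ and $\varepsilon$ above with $\Theta\ne0$.

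On a connected component of $\{\Theta\ne0,\ \varepsilon>0\}$, the sets $\{H\le0\}$ are mutually diffeomorphic compact manifolds with boundary, by Ehresmann's theorem. The bound of Milnor (1964), applied to the hypersurface $y\Theta=1$, shows that there are at most $(2\deg\Theta+2)^{P+3}$ such components. $\square$

**Lemma 9.** *For fixed $n\ge3$ and large $d$, the class $\mathcal V(n,1,d)$ contains at least $\exp(c\,d^n/(\log d)^{2n})$ homotopy types, where $c>0$ depends only on $n$.*

*Proof.* We construct many small connected varieties and then place one at each grid point, in the spirit of Viro's patchworking.

For $g\ge1$ and small $\delta>0$, the equation
$$\prod_{j=1}^g\big((w_1-2j)^2+w_2^2-1\big)^2+w_3^2+\dots+w_n^2=\delta$$
defines a smooth compact hypersurface $B_g$. It bounds a neighborhood that deformation retracts onto a chain of $g$ circles. By Alexander duality, $B_g$ is connected, and its first Betti number $\beta_g$ modulo $2$ is $2g$ if $n=3$ and $g$ if $n>3$.

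Let $A$ be a nonempty subset of $\{1,\dots,\nu\}$. Line up translates of the $B_g$, $g\in A$, so that a point with largest $w_1$ on each lies just before a point with least $w_1$ on the next. Join consecutive ones by a small round sphere around the gap. If the gap is much smaller than the radius, the sphere meets each of the two hypersurfaces transversally in the boundary of a disc, and it is cut into two caps and a cylinder. Call the union $X_A$. Collapsing the discs shows that $X_A$ is homotopy equivalent to a wedge of the $B_g$, $g\in A$, and some $(n-1)$-spheres.

For $\omega\in H_{n-1}(X_A;\mathbb Z/2)$, consider the pairing $(\alpha,\alpha')\mapsto\langle\alpha\cup\alpha',\omega\rangle$ on $H^1\times H^{n-2}$. By Poincaré duality, its rank is the sum of the $\beta_g$ over those $g$ for which $[B_g]$ occurs in $\omega$. So $\sum_\omega t^{\operatorname{rank}\omega}$ is a constant multiple of $\prod_{g\in A}(1+t^{\beta_g})$. This polynomial determines $A$, so the $X_A$ have distinct homotopy types.

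Write $X_A=\{\varphi_A\psi_A=0\}$, where $\varphi_A$ is the product of the equations of the translated $B_g$, and $\psi_A$ is the product of those of the spheres. Both polynomials have degree at most $4\nu^2$, are positive outside a compact set, and have $0$ as a regular value. Their zero sets are transversal.

Given $L\ge2$, let $\nu$ be least with $2^\nu>2L^n$, and assign distinct nonempty sets $A(p)$ to the grid points. Let $\mu$ be the least even integer greater than $4\nu^2+n$. With $w=(h_1,\dots,h_n)/\varepsilon$, put
$$\Phi(x)=\sum_p\Lambda_p(x)\,\varphi_{A(p)}(w)+\eta\sum_aw_a^\mu ,$$
and define $\Psi$ in the same way from the $\psi_{A(p)}$.

Adding $\eta\sum w_a^\mu$ to $\varphi_A$ or $\psi_A$, with $\eta>0$, creates no zeros outside a fixed compact set. By stability of transversal hypersurfaces, we may fix $\eta$ so small that this addition preserves regularity, transversality and the homeomorphism type of every $X_A$.

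For $\varepsilon\le1$ we have $|\Lambda_p(x)|\le C'(1+|w|)^n$, with $C'$ independent of $\varepsilon$. By the choice of $\mu$, all zeros of $\Phi\Psi$ therefore satisfy $|w|<R$, for some $R$ independent of $\varepsilon$. For small $\varepsilon$, the region $|w|\le R$ consists of $L^n$ disjoint neighborhoods of the grid points, and $w$ maps each diffeomorphically onto a ball. On the neighborhood of $p$, the functions $\Phi$ and $\Psi$, written in the coordinates $w$, converge in $C^1$ to the perturbed $\varphi_{A(p)}$ and $\psi_{A(p)}$ as $\varepsilon\to0$. So for small $\varepsilon$, the variety $\{\Phi\Psi=0\}$ is homeomorphic to the disjoint union of the $X_{A(p)}$.

This gives at least $\binom{2L^n}{L^n}\ge2^{L^n}$ homotopy types. The degree of $\Phi\Psi$ in each unknown is at most $2L\mu=O(L\log^2L)$, so we may take $L$ of order $d/\log^2d$. $\square$

Theorem 4(b) follows from Lemmas 8 and 9. Bounded values of $d$ are absorbed in $c_n$.

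## 4. A Special Case

Let $S$ be the set of real roots of a polynomial of degree $d$ in one unknown, and suppose $S\ne\emptyset$. For roots in $(0,1)$, Datta (2003, Theorem 3) gives a game in which one player has two strategies and the other two have $\lceil d/2\rceil+1$ each.

Theorem 2(a) gives a 3-person game with $O(d^{1/3})$ strategies per player. It has exactly one Nash equilibrium for each root, and all its equilibria are totally mixed. By the proof of Lemma 5, the root is recovered as an affine function of the strategy of player 3.

The order $d^{1/3}$ is optimal for such an encoding. Take $d$ algebraically independent roots, and suppose each player has at most $k$ strategies. The finite set $S$ is definable over the field generated by the payoffs and the coefficients of the affine function. Hence $3k^3+k\ge d$.

## 5. Conclusion

For a fixed number of players, a variety can be encoded exactly by a game with about as many payoffs as its equations have coefficients, and in general by no smaller game.

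Our results also show that the two families in Datta's theorem are essentially the only universal ones. A collection of formats accommodates every variety up to isomorphism if and only if $\sum_{i\ge3}(k_i-1)$ is unbounded on it. Necessity is Lemma 6. For sufficiency, either $k_3$ is unbounded or the number of players with at least two strategies is unbounded. Then every 3-person game, or every binary game, fits some format in the collection after adding players with a single strategy, and Theorem 1 applies.

One gap remains for purely topological equivalence. Fix $N\ge3$ and $n\ge3$, and ask only for stable semialgebraic isomorphism or homotopy equivalence. Theorems 2 and 4 place the least sufficient number of strategies per player between $d^{\,n/(N+1)-o(1)}$ and $O(d^{\,n/N})$. We have shown that the upper bound is the true order for biregular and for $C^1$ equivalence, but we have not determined the exponent for these weaker notions.

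## REFERENCES

BALKENBORG, D. AND D. VERMEULEN (2014): "Universality of Nash components," *Games and Economic Behavior*, 86, 67–76.

BALKENBORG, D. AND D. VERMEULEN (2019): "On the topology of the set of Nash equilibria," *Games and Economic Behavior*, 118, 1–6.

BASU, S., R. POLLACK, AND M.-F. ROY (2006): *Algorithms in Real Algebraic Geometry*, 2nd ed. Berlin: Springer.

BASU, S. AND N. VOROBJOV (2007): "On the number of homotopy types of fibres of a definable map," *Journal of the London Mathematical Society*, 76, 757–776.

BUBELIS, V. (1979): "On equilibria in finite games," *International Journal of Game Theory*, 8, 65–79.

CHIN, H.H., T. PARTHASARATHY, AND T.E.S. RAGHAVAN (1974): "Structure of equilibria in N-person non-cooperative games," *International Journal of Game Theory*, 3, 1–19.

DATTA, R.S. (2003): "Universality of Nash equilibria," *Mathematics of Operations Research*, 28, 424–432.

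KOLLÁR, J. (1996): *Rational Curves on Algebraic Varieties*. Berlin: Springer.

KOLLÁR, J. AND S. MORI (1998): *Birational Geometry of Algebraic Varieties*. Cambridge: Cambridge University Press.

KREPS, V.L. (1981): "Finite N-person non-cooperative games with unique equilibrium points," *International Journal of Game Theory*, 10, 125–129.

LEVY, Y.J. (2016): "Projections and functions of Nash equilibria," *International Journal of Game Theory*, 45, 435–459.

MILNOR, J. (1964): "On the Betti numbers of real varieties," *Proceedings of the American Mathematical Society*, 15, 275–280.

NASH, J. (1952): "Real algebraic manifolds," *Annals of Mathematics*, 56, 405–421.

PATERSON, M.S. AND L.J. STOCKMEYER (1973): "On the number of nonscalar multiplications necessary to evaluate polynomials," *SIAM Journal on Computing*, 2, 60–66.

TOGNOLI, A. (1973): "Su una congettura di Nash," *Annali della Scuola Normale Superiore di Pisa*, 27, 167–185.

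VIGERAL, G. (preprint): "A characterization of sets of equilibrium payoffs of finite games with at least 3 players," CEREMADE, Université Paris-Dauphine.

VIGERAL, G. AND Y. VIOSSAT (2016): "Semi-algebraic sets and equilibria of binary games," *Operations Research Letters*, 44, 19–24.
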